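\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\p{\partial}
\newcommand\ep{\epsilon}
\newcommand\la{\lambda}
\newcommand\cH{\mathcal{H}}
\newcommand\cD{\mathcal{D}}
\newcommand\cC{\mathcal{C}}
\newcommand\cN{\mathcal{N}}
\newcommand\cK{\mathcal{K}}
\newcommand\cU{\mathcal{U}}
\newcommand\fe{\mathfrak{e}}
\newcommand\fq{\mathfrak{q}}
\newcommand\lin{\phi_{\mathrm{lin}}}
\newcommand\lo{\phi_{\mathrm{lo}}}
\newcommand\Err{\mathrm{Err}}
\newcommand\jb[1]{\langle #1\rangle}

\begin{document}
\title[Non-localized perturbations of plane waves]{Non-localized perturbations of plane-wave solutions to the membrane equation}
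\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the profile $\Upsilon$ of a planar travelling wave of the membrane equation must flatten out for the wave to be stable under perturbations that are small in an \emph{unweighted} Sobolev space. A wave of any amplitude is stable, and its perturbations scatter, if $\Upsilon''$ and finitely many of its derivatives lie in $L^2$ (spatial dimension $d\geq3$) or in $L^{4/3}$ ($d=2$). These exponents cannot be increased. For $d=3$, among profiles whose higher derivatives are no larger in the mean than $\Upsilon''$, stability is \emph{equivalent} to $\Upsilon''\in L^2$; so every non-constant periodic wave is unstable. We also show that the stability theorem of Abbrescia and Wong holds, at the same regularity, without any condition on the support of the perturbation. The main tool is that the false endpoint Strichartz estimate in three dimensions is true along causal curves.
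\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Membrane equation}
Let $m$ be the Minkowski metric on $\R^{1,d}$, with standard coordinates $X^0,\dots,X^d$. A time-like graph in $\R^{1,d+1}$ has zero mean curvature when its height $\Phi$ satisfies
\begin{equation}\label{eq:membrane}
\p_\mu\Big(\frac{m^{\mu\nu}\p_\nu\Phi}{\sqrt{1+m(d\Phi,d\Phi)}}\Big)=0 .
\end{equation}
Small localized data launch global solutions, by the work of Brendle \cite{Br} and Lindblad \cite{Li}. There are also large global solutions: for every smooth $\Upsilon$ the plane wave $\Phi=\Upsilon(u)$, where $u=(X^0+X^1)/\sqrt2$, solves \eqref{eq:membrane}.

Abbrescia and Wong \cite{AW} proved that plane waves of finite extent are stable when $d\geq3$. For $d=3$ they take perturbations supported in a bounded set $\Omega$ and smaller in $H^5\times H^4$ than some $\ep_0(\Upsilon,\Omega)$, and obtain convergence to the wave in $C^2$. Liu and Zhou \cite{LZ} treated $d=2$, for decaying profiles and compactly supported perturbations. Related results are due to Anderson and Zbarsky \cite{AZ} for semilinear systems and to Cha and Shao \cite{CS} in one dimension. All of these works use weighted estimates, and so need the perturbation to be localized.

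Without localization the natural tool is the $L^2_tL^\infty_x$ Strichartz estimate, which fails for $d\leq3$ \cite{KM,MS}. This is an obstacle even when $\Upsilon=0$. In that case Stefanov \cite{St} treated unweighted data for $d\geq4$, and radial data for $d=3$. For general data in $d=3$, Gao, Li and Yin \cite{GLY} recently obtained almost global existence without weights, and global existence with an arbitrarily small power weight.

We ask: \emph{which plane waves are stable under perturbations that are only small in a translation-invariant Sobolev norm?}

\subsection{Main results and discussion}
Throughout, $\Upsilon$ is smooth and $s$ is an integer with
\[
s\geq \tfrac{d+7}{2}\quad\text{if } d\geq3,\qquad s\geq 11\quad\text{if } d=2 .
\]
Thus $s=5$ is allowed for $d=3$. Our first result removes the set $\Omega$ from \cite[Theorem 1.1]{AW}.

\begin{thm}\label{thm:A}
Let $d\geq3$ and $1<p\leq2$, with $p<2$ if $d=3$. Suppose $\Upsilon'\in L^2$ and $\Upsilon''\in W^{s+1,p}$, as is the case for a wave of finite extent. There are $\ep_0,C>0$, depending only on $d,s,p,\Upsilon$, with the following property. If $\|(\psi_0,\psi_1)\|_{H^s\times H^{s-1}}=\ep\leq\ep_0$, then \eqref{eq:membrane} has a global solution with
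\[
(\Phi-\Upsilon,\ \p_0(\Phi-\Upsilon))|_{X^0=0}=(\psi_0,\psi_1).
\]
It satisfies $\|\p(\Phi-\Upsilon)\|_{H^{s-1}(\R^d)}\leq C\ep$ at all times, and $\Phi-\Upsilon\to0$ in $C^3(\R^d)$ as $X^0\to\pm\infty$.
\end{thm}

For general profiles we use the gauge in which \cite{AW} state the precise form of their theorem. The plane wave is intrinsically a Minkowski space, with coordinates $(t,x)$, and the membrane is written as a normal graph of height $\phi(t,x)$ over it. The profile enters the resulting equation \eqref{eq:main} only through $\Upsilon''$. We write $\phi[t]=(\phi,\p_t\phi)(t)$ and let $\cH^s$ be the completion of the $C_0^\infty$ data in the norm
\[
\|\phi[t]\|_{\cH^s}=\|\p\phi(t)\|_{H^{s-1}}+\|\p\phi(t)\|_{\dot H^{-1/2}} .
\]

\begin{defn}
The wave is \emph{stable in $\cH^s$} if for every $\eta>0$ there is $\ep>0$ such that all $C^\infty_0$ data with $\|\phi[0]\|_{\cH^s}\leq\ep$ launch a global smooth solution of \eqref{eq:main} with $\|\phi(t)\|_{L^\infty}+\|\p\phi(t)\|_{H^{s-1}}\leq\eta$ for all $t$.

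The profile is \emph{tame} if, for every $j\geq2$, the derivative $\Upsilon^{(j)}$ is bounded and $\|\Upsilon^{(j)}\|_{L^2(-L,L)}\leq C_j(1+\|\Upsilon''\|_{L^2(-L,L)})$ for all $L$.
\end{defn}

\begin{thm}\label{thm:B}
Let $d\geq2$. Put $p_2=4/3$, and $p_d=2$ for $d\geq3$.
\begin{enumerate}
\item If $\Upsilon''\in W^{s+1,p_d}$, the wave is stable in $\cH^s$. Small perturbations tend to zero in $C^3$ and scatter.
\item There is a wave that is not stable in $\cH^s$, although $\Upsilon''\in W^{j,p}$ for all $j$ and all $p>p_d$.
\item If $d=3$ and $\Upsilon$ is tame, the wave is stable in $\cH^s$ if and only if $\Upsilon''\in L^2$.
\end{enumerate}
\end{thm}

\begin{rmk}[Examples]
Let $d=3$ and $\Upsilon''=\jb{u}^{-\sigma}P(u)$, where $\sigma\geq0$ and $P\not\equiv0$ is smooth and periodic. The wave is stable exactly when $\sigma>1/2$. In particular a non-constant periodic wave is unstable, however small its amplitude.
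\end{rmk}

\begin{rmk}[What is not proved]
We do not decide whether the $\dot H^{-1/2}$ part of the norm can be dropped when $(d,p)=(3,2)$. For $d\neq3$ we find the optimal Lebesgue exponent, but not a characterization of the stable waves. Unlike \cite{AW} we give no rate of decay; even linear waves have none for these data.
\end{rmk}

Here is the reason for the threshold. To leading order the perturbed metric is $m-2\Upsilon''\phi\,du^2$. Along a light ray that meets the wave head-on, frequencies are multiplied by $\exp\int\Upsilon''\p_v\phi\,du$, where $v$ is the null coordinate conjugate to $u$. In three dimensions the trace of a free wave on a null line can be an essentially arbitrary $L^2$ function. So the blueshift should be bounded precisely when $\Upsilon''\in L^2$. This resembles Mizohata's condition for Schr\"odinger equations \cite{Mi}.

To prove stability we show that the $L^2$ trace estimate holds uniformly on \emph{all causal curves}. Energy flows along such curves, and this lets us build, from the solution itself, a ghost weight in the sense of Alinhac \cite{Al}. The weight replaces the missing Strichartz estimate. We also use the observation of \cite{AW} that $\Upsilon''$ is always accompanied by derivatives tangent to the wave fronts. To prove instability we construct small solutions with arbitrarily large blueshift.

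\subsection{Outline of the paper}
Section \ref{s:bg} recalls the gauge, and Section \ref{s:tools} contains the linear tools. In Section \ref{s:comm} we differentiate the equation and state the quantitative stability result, Theorem \ref{thm:main}. Sections \ref{s:energy}--\ref{s:close} prove it by a bootstrap and deduce Theorem \ref{thm:A}. Section \ref{s:inst} proves the instability statements.

\section{The background solution}\label{s:bg}

\subsection{The gauge and the perturbed equation}
We follow \cite[Section 2]{AW}, up to normalization. Put $a=\Upsilon'$, $b=\Upsilon''$, $\bar v=(X^0-X^1)/\sqrt2$ and $\hat x=(X^2,\dots,X^d)$. The ambient metric is $-2\,du\,d\bar v+d\hat x^2+d\Phi^2$. Parametrize the membrane by $(u,v,\hat x)$ through
\begin{equation}\label{eq:gauge}
\bar v=v+\frac12\int_0^u a^2+a(u)\phi,\qquad \Phi=\Upsilon(u)+\phi .
\end{equation}
Define $z=(t,x)$, with $x=(x^1,\hat x)$, by $u=(t+x^1)/\sqrt2$ and $v=(t-x^1)/\sqrt2$. From now on $m=-dt^2+dx^2$ and $\Box=-\p_t^2+\Delta$, and $\sharp$ raises indices with $m$. The induced metric is
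\begin{equation}\label{eq:g}
g=m-2b\phi\,du^2+d\phi^2 .
\end{equation}
Its volume density is $\sqrt{1+q}$, where $q=m(d\phi,d\phi)+2b\phi\phi_v^2$. With $\rho=1-(1+q)^{-1/2}$, the Euler--Lagrange equation is
\begin{equation}\label{eq:main}
\begin{gathered}
\Box\phi=\p_\mu G^\mu+H,\\
G=\rho\,(d\phi)^\sharp-2(1-\rho)\,b\phi\phi_v\,\p_v,\qquad H=(1-\rho)\,b\phi_v^2 .
\end{gathered}
\end{equation}
The matrix $h^{\mu\nu}=\p G^\mu/\p(\p_\nu\phi)$ is symmetric; in fact $m^{\mu\nu}-h^{\mu\nu}=(1+q)^{-1/2}g^{\mu\nu}$. Separating the quadratic terms gives
\begin{equation}\label{eq:split}
G=-2b\phi\phi_v\,\p_v+G_3,\qquad H=b\phi_v^2+H_3,
\end{equation}
where $G_3$ and $H_3$ are cubic forms in $\p\phi$ with coefficients smooth in $(b,\phi,\p\phi)$. A translation in $x^1$ translates $b$, and $z\mapsto-z$ reflects $b$. So it suffices to study $t\geq0$.

\subsection{Local theory}
We use the classical local theory of quasilinear wave equations \cite[Chapter 6]{Ho}. Small data in $H^s\times H^{s-1}$ launch solutions on any given bounded time interval. Solutions of class $C^2$ are unique in domains of dependence. Solutions with $C_0^\infty$ data are smooth and compactly supported on each slice, and they continue as long as $\phi$, $\p\phi$ and $\p^2\phi$ stay uniformly small.

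\section{Main analytic tools}\label{s:tools}

We write $\p$ and $\nabla$ for the space-time and spatial gradients, $P_\la$ for the radial Littlewood--Paley projections, and $U(t)$ for the free evolution of Cauchy data. The kernel $\cK_\la$ of $e^{it|D|}P_\la^2$ satisfies
\begin{equation}\label{eq:kernel}
|\cK_\la(t,x)|\lesssim\la^d\jb{\la t}^{-(d-1)/2}\jb{\la(|t|-|x|)}^{-2}.
\end{equation}
The Strichartz estimates \cite{KT} state that
\begin{equation}\label{eq:Str}
\|e^{\pm it|D|}P_\la f\|_{L^r_tL^{\tilde r}_x}\lesssim\la^{d/2-d/\tilde r-1/r}\|f\|_{L^2}
\end{equation}
if $r,\tilde r\geq2$, $\frac2r+\frac{d-1}{\tilde r}\leq\frac{d-1}2$ and $(r,\tilde r,d)\neq(2,\infty,3)$.

We tile the slab $\cD_T=[0,T]\times\R^d$ by \emph{boxes} $Q=I\times(j+[0,1]^d)$, $j\in\mathbb Z^d$, where $I$ runs through a partition of $[0,T]$ into intervals with lengths in $[\frac12,1]$. Norms on boxes include time derivatives. No constant depends on $T$ or on the partition.

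\subsection{An endpoint estimate along causal curves}
A \emph{causal curve} is a $1$-Lipschitz map $\gamma:\R\to\R^d$. Put
\[
w^*(z)=\sup_{z'\in\cD_T,\ |z'-z|_\infty<2}|w(z')|,\qquad
\|w\|_{\cC}=\sup_\gamma\|w^*(t,\gamma(t))\|_{L^2(dt)},
\]
with $\sup\emptyset=0$. Note that $\sup|w|\leq\|w\|_\cC\lesssim(\sum_Q\sup_Q|w|^2)^{1/2}$.

\begin{prop}\label{prop:curve}
If $d\geq3$, then $\|e^{\pm it|D|}P_\la f\|_\cC\lesssim(\la^{(d-1)/2}+\la^{d/2})\|f\|_{L^2}$.
\end{prop}

\begin{proof}
We take the plus sign and replace $\cD_T$ by $\R^{1+d}$. The case $\la<1$ follows from $\la=1$ by scaling, so let $\la\geq1$. Take points $z_n=(t_n,x_n)$ with $|z_n-(n,\gamma(n))|\lesssim1$, where $n$ runs through a finite interval of integers. By $TT^*$ it suffices to show that the matrix $\cK_\la(z_n-z_l)$ has norm $O(\la^d)$ on $\ell^2$. For $d\geq4$ this follows from \eqref{eq:kernel}.

Let $d=3$. Polar coordinates give $\cK_\la=\la^2|x|^{-1}[\Xi(\la(t+|x|))-\Xi(\la(t-|x|))]$ for a Schwartz function $\Xi$. Hence
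\[
\cK_\la(t,x)=-\la^2t^{-1}\,\Xi\big(\la(t-|x|\operatorname{sgn}t)\big)+O(\la^2t^{-2}),\qquad |t|\geq1 .
\]
Entries of size $O(\la^3\jb{n-l}^{-2})$ are acceptable. It remains to show that the matrix
\[
A_{nl}=\frac{\Xi(\la D_{nl})}{n-l}\quad(n\neq l),\qquad D_{nl}=t_n-t_l-|x_n-x_l|\operatorname{sgn}(n-l),
\]
with zero diagonal, has norm $O(\la)$.

Since $\gamma$ is causal, $D(l,n)=n-l-|\gamma(n)-\gamma(l)|$ is non-negative for $l\leq n$. By the triangle inequality it is superadditive: $D(l,n)\geq D(l,n')+D(n',n)$ for $l\leq n'\leq n$. Divide the indices into blocks $I_j=[n_j,n_{j+1})$, where $n_{j+1}$ is the first integer with $D(n_j,n_{j+1})>1$.

If $l\in I_i$ and $n\in I_j$ with $i<j$, then $D(l,n)\geq j-i-1$. Since $D_{nl}=D(l,n)+O(1)$, we get $|A_{nl}|+|A_{ln}|\lesssim(j-i)^{-2}(n-l)^{-1}$. By Hilbert's inequality these blocks of $A$ have norm $O((j-i)^{-2})$, and together they form a bounded operator.

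Now fix a diagonal block. Let $\omega$ be a unit vector along the chord of $\gamma$ joining its first and last indices. Then $\theta_n=n-\omega\cdot\gamma(n)$ is non-decreasing and varies by at most $1$ on the block. For $l<n$, the component of $\gamma(n)-\gamma(l)$ orthogonal to $\omega$ has square at most $2(n-l)(\theta_n-\theta_l)$. Also $\omega\cdot(x_n-x_l)\geq(n-l)/2$ unless $n-l\lesssim1$. Therefore
\[
0\leq|x_n-x_l|-\omega\cdot(x_n-x_l)\lesssim\theta_n-\theta_l+(n-l)^{-1}.
\]
With $\sigma_n=t_n-\omega\cdot x_n$ we obtain, for all $n\neq l$ in the block,
\[
A_{nl}=\frac{\Xi(\la\sigma_n-\la\sigma_l)}{n-l}+\la\,O\Big(\frac{\theta_n-\theta_l}{n-l}+\frac1{(n-l)^2}\Big).
\]
By Fourier inversion, the first matrix is an integrable superposition of unitary conjugates of the discrete Hilbert transform $1/(n-l)$. The matrix $(\theta_n-\theta_l)/(n-l)$ has non-negative entries, and it is bounded because it is the commutator of that transform with a multiplier of oscillation at most $1$. So each diagonal block has norm $O(\la)$.
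\end{proof}

For $d\geq3$ we define $[w]_Q=\|w\|_{C^2(Q)}+\|w\|_{H^{s-2}(Q)}$ and
\[
\|w\|_Z=\sum_{|\alpha|\leq2}\|\p^\alpha w\|_\cC,\qquad \|w\|_S=\Big(\sum_Q[w]_Q^4\Big)^{1/4}.
\]
Below, $\ell^rX$ denotes the $\ell^r$ sum of the $X$ norms over the unit cubes of $\R^d$.

\begin{lem}\label{lem:free}
Let $d\geq3$ and $s_*=s-\frac{11}8$. Free waves satisfy $\|w\|_Z+\|w\|_S\lesssim\|w[0]\|_{\cH^{s_*}}$. For every interval $I$,
\[
\Big\|\int_IU(-t)(0,F(t))\,dt\Big\|_{\cH^{s_*}}\lesssim\|F\|_{L^{4/3}(I;\,\ell^{4/3}H^{s-2})}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:Str} and the square function inequality, $\|e^{\pm it|D|}P_{\leq1}f\|_{L^4}\lesssim\|f\|_{\dot H^{1/2}}$. This estimate, its dual and Proposition \ref{prop:curve} settle the low frequencies.

Let $\la\geq1$. By \eqref{eq:kernel} and Schur's test, $e^{it|D|}P_\la^2$ maps $\ell^1L^2$ to $\ell^\infty L^2$ with norm $O(\min(1,\la/|t|))$. Interpolation with the $L^2$ bound, $TT^*$ and the Hardy--Littlewood--Sobolev inequality give the following relative of the improved estimates in \cite{KTa}:
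\begin{equation}\label{eq:amalgam}
\|e^{\pm it|D|}P_\la f\|_{L^4_t\ell^4L^2}\lesssim\la^{1/4}\|f\|_{L^2}.
\end{equation}
By \eqref{eq:Str} and Bernstein's inequality in space-time, the $\ell^4$ sum over boxes of $\sup_Q|e^{\pm it|D|}P_\la f|$ is $\lesssim\la^{(d+1)/4}\la^{(d-1)/4}\|f\|_{L^2}$. The first claim follows because $s_*>2+\frac d2$ and $s_*>s-2+\frac14$. The second follows from the dual of \eqref{eq:amalgam}, because $s_*<s-1-\frac14$.
\end{proof}

\subsection{Ghost weights}
The energy current of a function $\psi$ is the vector field
\[
J[\psi]=\tfrac12|\p\psi|^2\p_t-\psi_t\nabla\psi\cdot\nabla=\tfrac12|\p\psi|^2(\p_t+\omega_\psi\cdot\nabla),\qquad|\omega_\psi|\leq1 .
\]
Its divergence is $-\psi_t\Box\psi$. A \emph{weight} is a bounded Lipschitz function $W\geq0$ with $|\nabla W|\leq W_t$. Expanding the square shows that
\begin{equation}\label{eq:align}
|\psi_t\,dW-W_t\,d\psi|^2\leq2W_t\,J[\psi]W .
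\end{equation}
If $W=W(u)$ is non-decreasing, then $J[\psi]W\geq W'\psi_v^2/\sqrt2$.

For covectors $\xi=(\xi_0,\vec\xi\,)$ and $\eta$, and for $|\omega|\leq1$, put
\[
N(\xi,\eta)^2=|\xi\wedge\eta|^2+m(\xi,\eta)^2,\qquad |\xi|_\omega^2=\tfrac12|\xi|^2+\xi_0\,\omega\cdot\vec\xi .
\]
Here $|\cdot|$ is the Euclidean norm. Both $N(\xi,\eta)$ and $|\xi|_\omega$ are seminorms in $\xi$. A direct computation gives
\begin{equation}\label{eq:N}
N(\xi,d\psi)^2=2|\p\psi|^2|\xi|^2_{\omega_\psi},\qquad
N(\xi,d\psi)^2=4J[\psi]^\mu\xi_\mu\ \text{ if }\xi_0=|\vec\xi\,|=1 .
\end{equation}

\begin{lem}\label{lem:weight}
Let $\Lambda(z,\omega)\geq0$ be continuous on $\cD_T\times\{|\omega|\leq1\}$, and form $\Lambda^*$ for each fixed $\omega$. Suppose $\int\Lambda^*(t,\gamma(t),\dot\gamma(t))\,dt\lesssim1$ for all causal curves. Then there is a weight with $W+W_t\lesssim1$ such that, on every box $Q$ and for all $|\omega|\leq1$,
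\[
W_t+\omega\cdot\nabla W\geq\sup_Q\Lambda(\cdot,\omega).
\]
\end{lem}

\begin{proof}
Let $W_\circ(t,x)$ be the supremum of $\int_{-\infty}^t\Lambda^*(t',\gamma,\dot\gamma)\,dt'$ over causal curves with $\gamma(t)=x$. It is bounded, and it is lower semicontinuous by Fatou's lemma. Prolonging curves by straight segments shows that $(\p_t+\omega\cdot\nabla)W_\circ\geq\Lambda^*(\cdot,\omega)$ in the sense of distributions. Convolve $W_\circ$ with a smooth probability density supported in $|z|_\infty<1$.
\end{proof}

\subsection{Inhomogeneous estimates}
Suppose $\Box w=\p_\mu V^\mu+F$. The pair $\mathbf w=(w,w_t+V^0)$ satisfies
\begin{equation}\label{eq:Duh}
\mathbf w(t)=U(t)\mathbf w(0)+\int_0^tU(t-t')\mathbf F(t')\,dt',\qquad \mathbf F=-(V^0,\ \p_iV^i+F).
\end{equation}
Pairing with free waves $\chi$ of unit energy gives
\begin{equation}\label{eq:dual}
\Big\|\int_IU(-t)\mathbf F(t)\,dt\Big\|_{L^2\times\dot H^{-1}}\lesssim\sup_\chi\Big|\int_{I\times\R^d}(V\chi-F\chi)\Big| .
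\end{equation}
Here and below $V\chi=V^\mu\p_\mu\chi$. We evaluate space-time norms on a pair by reading its second component as $w_t$ and replacing $\p_t^2$ by $\Delta$. The true derivative $\p^\alpha w$ differs from this \emph{formal} one by derivatives of $V$ of order $|\alpha|-1$ and of $F$ of order $|\alpha|-2$.

We use the lemma of Christ and Kiselev \cite{CK} in the following form.

\begin{lem}\label{lem:CK}
Let $1\leq r<\tilde r$. Suppose that a space-time seminorm satisfies
\[
\Big\|\sum_j\mathbf 1_{I_j}(t)U(t)\mathbf f_j\Big\|\lesssim\Big(\sum_j\|\mathbf f_j\|_{\cH}^{\tilde r}\Big)^{1/\tilde r}
\]
for disjoint intervals $I_j$. If $\|\int_IU(-t)\mathbf F\,dt\|_\cH\leq\|\kappa\|_{L^r(I)}$ for all intervals $I$, then the integral in \eqref{eq:Duh} has seminorm $\lesssim\|\kappa\|_{L^r}$.
\end{lem}

\begin{proof}
Cut the time axis into $2^n$ consecutive intervals $I_{n,0},I_{n,1},\dots$ of equal $|\kappa|^r$-mass. Write $\{t'<t\}$ as the union of the products $I_{n,2j}\times I_{n,2j+1}$. Generation $n$ contributes $O(2^{n/\tilde r-n/r}\|\kappa\|_{L^r})$.
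\end{proof}

All our norms are built from suprema and from Lebesgue norms with exponents at least $2$. So the hypothesis with $\tilde r=2$ follows from the estimate for a single free wave.

\section{Commuted equations}\label{s:comm}

Fix $p\in(1,2]$, with $p=4/3$ if $d=2$, and let $b\in W^{s+1,p}$. Put
\[
\beta(u)=\sum_{j\leq s}\ \sup_{|u'-u|\leq2}|b^{(j)}(u')|,\qquad M=\sup\beta,\qquad B=1+\|\beta\|_{L^p}.
\]
Both $M$ and $B$ are finite, by Sobolev embedding. \emph{Implicit constants may depend on $d,s,p,M$, but not on $B$.} Constants that depend on $B$ are written $C_B$. Let
\[
\fe^2=\sum_{|\alpha|\leq s-1}|\p\p^\alpha\phi|^2,\qquad \fe_v^2=\sum_{|\alpha|\leq s-1}|\p_v\p^\alpha\phi|^2 .
\]

\subsection{Commutator relations}
Let $\psi=\p^\alpha\phi$ with $|\alpha|\leq s-1$. If $|\alpha|=s-1$, put $V_1^\mu=h^{\mu\nu}\p_\nu\psi$ and $V_3^\mu=(\p_th^{\mu\nu})\p_\nu\psi$. Otherwise put $V_1=V_3=0$. In both cases let $V_2=\p^\alpha G-V_1$ and $V_4=\p_tV_2$. Then
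\begin{equation}\label{eq:commuted}
\Box\psi=\p_\mu(V_1+V_2)^\mu+\p^\alpha H .
\end{equation}
Each $V_i$ is a sum of terms from the Leibniz expansion of a derivative of $G$ of order at most $s$, and no factor $\phi$ in it carries more than $s$ derivatives. The energy estimate will produce the error
\[
\Err=\sum_{|\alpha|\leq s-1}\Big(|\psi_t\,\p^\alpha H|+\sum_{i=1}^4\big(|V_i\psi|+|V_i|^2\big)\Big).
\]
If $d\geq3$, define on each box $Q$
\[
\cN=\|\p\phi\|_{C^1(Q)}\,\fe,\qquad f=\|\phi\|_{L^\infty(Q)} .
\]
If $d=2$, put $s_0=\lfloor s/2\rfloor$ and define instead
\[
\cN^2=\sum_{|\alpha'|\leq s_0,\ |\alpha|\leq s-1}N(d\p^{\alpha'}\phi,d\p^\alpha\phi)^2,\qquad f=\sum_{|\alpha|\leq s_0+1}|\p^\alpha\phi| .
\]

\begin{prop}\label{prop:err}
If $f$, $\p\phi$ and $\p^2\phi$ are uniformly small, then on every box
\[
\int_Q\Err\lesssim\int_Q\big(\cN^2+\beta\cN\fe_v+\beta f\fe_v^2\big).
\]
\end{prop}

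\begin{proof}[Proof for $d\geq3$]
Suppose $n\geq2$, $\sum|\alpha_i|\leq s$ and $|\alpha_i|\leq s-1$. Then $\sum(|\alpha_i|-1)_+\leq s-2$. The Gagliardo--Nirenberg--Moser inequality for $(\p\phi,\p^2\phi)\in L^\infty\cap H^{s-2}(Q)$ therefore gives
\begin{equation}\label{eq:Moser}
\Big\|\prod_{i=1}^n\p^{\alpha_i}\p\phi\Big\|_{L^2(Q)}\lesssim\|\p\phi\|_{C^1(Q)}^{n-2}\|\cN\|_{L^2(Q)} .
\end{equation}
The terms coming from $G_3$ and $H_3$ are bounded multiples of such products with $n\geq3$. They contribute $O(\int_Q\cN^2)$.

The quadratic part of $G$ gives terms $V=b^{(j)}\p^{\alpha_0}\phi\,\p^{\alpha_1}\phi_v\,\p_v$, for which $|V\psi|\leq|V|\fe_v$. If $\alpha_0=0$, then $|V|\leq\beta f\fe_v$. Otherwise $\|V\|_{L^2(Q)}\lesssim\|\beta\cN\|_{L^2(Q)}$ by \eqref{eq:Moser}. Finally, Moser's inequality for $\phi_v$ gives
\begin{equation}\label{eq:Moserv}
\|b\phi_v^2\|_{H^{s-1}(Q)}\lesssim\|\p\phi\|_{L^\infty(Q)}\|\beta\fe_v\|_{L^2(Q)} .
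\end{equation}
So the mixed terms contribute at most $C\|\cN\|_{L^2(Q)}\|\beta\fe_v\|_{L^2(Q)}$. \emph{For $d\geq3$, the middle term $\int_Q\beta\cN\fe_v$ in the statement is to be read as this product of norms}; it will only be used through Young's inequality.
\end{proof}

\begin{proof}[Proof for $d=2$]
Here the bound holds pointwise. We expand \eqref{eq:main}, keeping null forms intact. Write $\phi_i=\p^{\alpha_i}\phi$, and call this factor \emph{high} if $|\alpha_i|>s_0$ and \emph{low} otherwise. A term has at most one high factor. Low factors and their gradients are $O(f)$. Let $\fq$ denote a term in a derivative of $q$, so that $\fq$ is $m(d\phi_1,d\phi_2)$ or $b^{(j)}\phi_0\,\p_v\phi_1\p_v\phi_2$. Up to bounded coefficients, the terms in the derivatives of $G$ are
\begin{equation}\label{eq:types}
\text{(a) }\ \fq\,(d\phi_3)^\sharp,\qquad
\text{(b) }\ b^{(j)}\phi_0\,\p_v\phi_1\,\p_v,\qquad
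\text{(c) }\ \fq\,b^{(j)}\phi_0\,\p_v\phi_1\,\p_v ,
\end{equation}
where in (c) the high factor lies in $\fq$. The terms in the derivatives of $H$ are $b^{(j)}\p_v\phi_1\p_v\phi_2$, possibly multiplied by a $\fq$ containing the high factor.

The difference $\p_v\phi_1\p_\mu\psi-\p_\mu\phi_1\p_v\psi$ is a component of $d\phi_1\wedge d\psi$. Hence
\begin{equation}\label{eq:swap}
|\p_v\phi_1|\,\fe\lesssim\cN+f\fe_v\qquad\text{if $\phi_1$ is low.}
\end{equation}
It follows that $|\phi_0\,\p_v\phi_1|\lesssim\cN+f\fe_v$ whichever factor is low, and so
\begin{equation}\label{eq:qbound}
|\fq|\lesssim\cN+\beta f\fe_v .
\end{equation}
Terms (b) and (c) thus satisfy $|V|\lesssim\beta(\cN+f\fe_v)$ and $|V\psi|\leq|V|\fe_v$. By \eqref{eq:swap} and \eqref{eq:qbound} we also have $|\psi_t\,\p^\alpha H|\lesssim\beta(\cN+f\fe_v)(\cN+\fe_v)$.

Consider (a). If $\phi_3$ is low, then $|V|\lesssim|\fq|$ and $|V\psi|\lesssim|\fq|\cN$. If $\phi_3$ is high and $\fq$ is cubic, then \eqref{eq:swap} gives $|V|\lesssim\beta(\cN+f\fe_v)$ and $|V\psi|\lesssim\beta(\cN+f\fe_v)^2$. If $\phi_3$ is high and $\fq$ is quadratic, we use the identity
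\[
m(d\phi_1,d\phi_2)\,m(d\phi_3,\xi)=m(d\phi_1,\xi)\,m(d\phi_3,d\phi_2)+m(d\phi_1\wedge d\phi_3,\,d\phi_2\wedge\xi).
\]
It gives $|V|\lesssim\cN$ and, with $\xi=d\psi$, also $|V\psi|\lesssim\cN^2$.
\end{proof}

\subsection{Statement of the stability theorem}
The next result contains part (1) of Theorem \ref{thm:B}.

\begin{thm}\label{thm:main}
Let $b\in W^{s+1,p}$, and consider either of the following cases.
\begin{enumerate}
\item[(I)] $d\geq2$, $p=p_d$, and $\|\phi[0]\|_{\cH^s}\leq\ep$.
\item[(II)] $d\geq3$, $1<p\leq2$, $(d,p)\neq(3,2)$, $\phi(0)\in L^{2d/(d-2)}$, and $\|\p\phi(0)\|_{H^{s-1}}\leq\ep$.
\end{enumerate}
If $\ep\leq\ep_0(d,s,p,M,B)$, then \eqref{eq:main} has a global solution, and $\sup_t\|\fe(t)\|_{L^2}\lesssim\ep$. As $t\to\pm\infty$ we have $\|\p^\alpha\phi(t)\|_{L^\infty}\to0$ for $|\alpha|<s-d/2$, and there are free waves $\phi^\pm$ with $\|\p(\phi-\phi^\pm)(t)\|_{H^{s-2}}\to0$.
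\end{thm}

\section{Energy quantities and bootstrap assumptions}\label{s:energy}

\subsection{The bootstrap assumptions}
For now the data are in $C_0^\infty$. Solving \eqref{eq:main} for $\p_t^2\phi$ and using the Sobolev product rule gives $\|\fe(0)\|_{L^2}\lesssim\ep$.

Let $\lin$ be the free wave with data $\phi[0]$. Put $\lo=0$ in case (I), and $\lo=P_{\leq1}\lin$ in case (II). In case (II) we have $\frac d2-1-\frac1{p'}>0$. So \eqref{eq:Str}, Bernstein's inequality and Lemma \ref{lem:free} give
\begin{equation}\label{eq:lo}
\sum_{|\alpha|\leq s}\|(\p^\alpha\lo)^*\|_{L^{p'}L^\infty}+\|\p\lo\|_Z+\|\p\lo\|_S\lesssim\ep .
\end{equation}
For $d=2$ we define $\|w\|_Z=\sum_{|\alpha|\leq s_0+2}\|\p^\alpha w\|_Y$, where
\[
\|w\|_Y=\sup_\gamma\Big(\int_0^T|dw(t,\gamma(t))|^2_{\dot\gamma(t)}\,dt\Big)^{1/2}+\|w\|_{L^4L^\infty(\cD_T)}+\|w\|_{L^\infty(\cD_T)} .
\]
Let $\delta=C_0\ep$, with $C_0$ a large constant. We assume that $\phi$ exists on $\cD_T$ for some $T\geq1$, and that
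\begin{equation}\label{eq:BA}
\|\phi-\lo\|_Z\leq\delta,\qquad \sup_{t\leq T}\|\fe(t)\|_{L^2}\leq\delta^{1/2}. \tag{BA}
\end{equation}

\subsection{The energy estimate}

\begin{prop}\label{prop:energy}
Assume \eqref{eq:BA}, with $\delta$ small independently of $B$. For every weight $W_0$ with $W_0\leq1$ and $\p_tW_0\leq1$,
\[
\sup_{t\leq T}\|\fe(t)\|_{L^2}^2+\int_{\cD_T}\Big(\frac{\cN^2}{\delta^2}+\frac{\beta^p\fe_v^2}{B^p}+\sum_{|\alpha|\leq s-1}J[\p^\alpha\phi]W_0\Big)\leq Ce^{C(\delta B)^p}\ep^2 .
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:weight} with
\[
\Lambda=\begin{cases}
\delta^{-2}(|\p\phi|^2+|\p^2\phi|^2)+(|\phi|/\delta)^{p'},& d\geq3,\\
\delta^{-2}\sum_{|\alpha|\leq s_0}|d\p^\alpha\phi|_\omega^2+(f/\delta)^{4},& d=2 .
\end{cases}
\]
Its hypothesis follows from \eqref{eq:BA} and \eqref{eq:lo}. For $d=2$ we also use Sobolev embedding to control the local suprema, and the fact that translates of causal curves are causal. Call the resulting weight $W_1$, and put
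\[
W=W_0+W_1+(A\delta^p+B^{-p})\int_{-\infty}^u\beta^p .
\]
Here $A$ is a large constant, and $\delta$ is so small that $A\delta^p\leq1$. Then $W_t\lesssim1$ independently of $A$, so $e^{-W}$ is comparable to a constant on each box. Also $W\leq C+A(\delta B)^p$. Taking $\omega=\omega_\psi$ in Lemma \ref{lem:weight} and using \eqref{eq:N}, we get
\begin{equation}\label{eq:coercive}
\sum_{|\alpha|\leq s-1}J[\p^\alpha\phi](W-W_0)\gtrsim\frac{\cN^2}{\delta^2}+\Big(\frac f\delta\Big)^{p'}\fe^2+(A\delta^p+B^{-p})\beta^p\fe_v^2 .
\end{equation}

For $\psi=\p^\alpha\phi$ define
\[
\tilde J=J[\psi]+\psi_t(V_1+V_2)-(\tfrac12V_1\psi+V_2\psi)\,\p_t .
\]
Multiplying \eqref{eq:commuted} by $\psi_t$ and using the symmetry of $h$ gives
\[
\p_\mu\tilde J^\mu=-(\tfrac12V_3+V_4)\psi-\psi_t\,\p^\alpha H .
\]
By \eqref{eq:align}, $\psi_t\,V_iW=W_t\,V_i\psi+O(|V_i|(J[\psi]W)^{1/2})$. Hence $\tilde JW\geq\frac12J[\psi]W-C\,\Err$.

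The fields $V_1$ and $V_2$ are at least quadratic in $\phi$, and they come from at most $s-1$ derivatives of $G$. On a unit cube at a fixed time, the Sobolev product rule and \eqref{eq:BA} therefore give $\|V_1\|_{L^2}+\|V_2\|_{L^2}\lesssim\delta^{1/2}\|\fe\|_{L^2}$. So $\sum_\alpha\int e^{-W}\tilde J^0\,dx$ is comparable to $\int e^{-W}\fe^2\,dx$. Integrating the divergence of $e^{-W}\tilde J$ yields
\[
\sup_{t\leq T}\int e^{-W}\fe^2\,dx+\int_{\cD_T}e^{-W}\sum_\alpha J[\p^\alpha\phi]W\lesssim\ep^2+\int_{\cD_T}e^{-W}\Err .
\]
We have $(\delta\beta)^2\leq(\delta\beta)^p$. So by Proposition \ref{prop:err} and Young's inequality, for any $\eta>0$,
\[
\int_Q\Err\lesssim\int_Q\Big((\delta^2+\eta)\frac{\cN^2}{\delta^2}+\eta\Big(\frac f\delta\Big)^{p'}\fe^2+C_\eta\delta^p\beta^p\fe_v^2\Big).
\]
Choose $\eta$ small, then $A$ large, then $\delta$ small. The error is absorbed by \eqref{eq:coercive}. The upper bound on $W$ finishes the proof.
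\end{proof}

For a free wave $\chi$ of unit energy, the weight $\int_{-\infty}^u\beta^p$ gives $\int\beta^p\chi_v^2\lesssim B^p$. Interpolating with the energy bounds, we obtain for $2\leq r\leq\infty$ and $\delta B\leq1$
\begin{equation}\label{eq:flux}
\|\beta^{p/r}\chi_v\|_{L^rL^2}\leq C_B,\qquad \|\beta^{p/r}\fe_v\|_{L^rL^2(\cD_T)}\leq C_B\,\ep .
\end{equation}

\section{Controlling the inhomogeneity}\label{s:inhom}

We continue to assume \eqref{eq:BA}.

\subsection{Three or more dimensions}
Put $R_Q=\|\cN+\beta\fe_v\|_{L^2(Q)}$.

\begin{prop}\label{prop:high}
Let $d\geq3$. In case (I),
\begin{equation}\label{eq:high}
\|\phi-\lin\|_Z+\|\phi-\lin\|_S\lesssim\Big(\sum_Q\big([\phi]_Q\,R_Q\big)^{4/3}\Big)^{3/4}.
\end{equation}
In case (II), if $\delta B\leq1$, the same holds with $[\phi]_Q$ replaced by $[\phi-\lo]_Q+[\p\lo]_Q$ and with $C_B\ep^2$ added on the right.
\end{prop}

\begin{proof}
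By \eqref{eq:split}, $\Box(\phi-\lin)=\p_\mu V^\mu+F$, where $V=-2b\,\lo\,\phi_v\,\p_v$ and
\[
F=-2b(\phi-\lo)\phi_{vv}+2b(\p_v\lo)\phi_v-b\phi_v^2+\p_\mu G_3^\mu+H_3 .
\]
The space $H^{s-2}(Q)$ is an algebra, since $s-2>(d+1)/2$. Together with \eqref{eq:Moser} and \eqref{eq:Moserv}, this gives
\[
\|F\|_{H^{s-2}(Q)}\lesssim\big([\phi-\lo]_Q+[\p\lo]_Q\big)R_Q .
\]
The $\ell^{4/3}$ sum of these norms dominates $\|F\|_{L^{4/3}\ell^{4/3}H^{s-2}}$. So Lemmas \ref{lem:free} and \ref{lem:CK} bound the contribution of $F$ to \eqref{eq:Duh}.

In case (I), $V=0$. In case (II), $|\p^\alpha V|\lesssim\|\lo(t)\|_{C^{s}}\,\beta\fe_v$ for $|\alpha|\leq s-1$, where the $C^s$ norm includes time derivatives. Let $\frac1r=\frac1p-\frac12$, so that $\beta=\beta^{p/2}\beta^{p/r}$. Apply \eqref{eq:dual} and \eqref{eq:flux} to $\nabla^\alpha V$ for $|\alpha|\leq s-1$. This verifies the hypothesis of Lemma \ref{lem:CK} in $\cH^{s_*}$, with exponent $r'<2$ and
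\[
\kappa(t)=C_B\|\lo(t)\|_{C^s}\|\beta^{p/2}\fe_v(t)\|_{L^2}.
\]
Since $\frac1{r'}=\frac1{p'}+\frac12$, we have $\|\kappa\|_{L^{r'}}\leq C_B\ep^2$. The initial term $V^0(0)$ is $O(\ep^2)$ in $H^{s-2}$ and in $L^{2d/(d+1)}\subset\dot H^{-1/2}$.

It remains to pass from formal to true derivatives. By Sobolev embedding on boxes, the differences are bounded in both norms by $\|F\|_{H^{s-2}(\cD_T)}+\|V\|_{H^{s-1}(\cD_T)}$. The estimates above control this quantity.
\end{proof}

\subsection{Two dimensions}
Here we need the null structure. We use decompositions into plane waves, as in Tataru \cite{Ta}, and the flux through light cones, as in Klainerman and Machedon \cite{KM}.

\begin{prop}\label{prop:two}
Let $d=2$ and $\delta B\leq1$. Then $\|\phi\|_Z\lesssim\ep+C_B\,\ep\delta$.
\end{prop}

\begin{proof}
Let $w=\p^\alpha\phi$ with $|\alpha|\leq s-1$. We claim that
\begin{equation}\label{eq:claim}
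\|P_\la w\|_Y\lesssim(\la^{1/4}+\la^{5/2})(\ep+C_B\,\ep\delta).
\end{equation}
The norm $Y$ is invariant under spatial translations. So if $|\alpha|\leq s-4$, applying \eqref{eq:claim} to $\nabla^3w$ improves the factor to $\min(\la^{1/4},\la^{-1/2})$. Since $s_0+2\leq s-4$, summing over $\la$ proves the proposition.

\emph{Step 1: free waves.} A free wave $\chi$ of frequency $\la$ and unit energy can be written as $\chi=\int_{\mathbb S^1}\chi_\vartheta(t-\vartheta\cdot x)\,d\vartheta$. By Plancherel's theorem and Bernstein's inequality,
\[
\int_{\mathbb S^1}\|\chi_\vartheta'\|_{L^2}\,d\vartheta\lesssim\la^{1/2},\qquad\|\chi_\vartheta'\|_{L^\infty}\lesssim\la^{1/2}\|\chi_\vartheta'\|_{L^2}.
\]
Now $|d(t-\vartheta\cdot x)|^2_{\dot\gamma}=\frac{d}{dt}(t-\vartheta\cdot\gamma)$. So each plane wave contributes at most $\|\chi'_\vartheta\|_{L^2}$ to the first part of $Y$. With \eqref{eq:Str} we get
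\begin{equation}\label{eq:freeY}
\|U(t)P_\la\mathbf f\|_Y\lesssim(\la^{3/4}+\la^{3/2})\|P_\la\mathbf f\|_{L^2\times\dot H^{-1}} .
\end{equation}
Write $N_\phi(\xi)=\sum_{|\alpha'|\leq s-1}N(\xi,d\p^{\alpha'}\phi)$. In Proposition \ref{prop:energy} take $W_0$ proportional to $\int_{-\infty}^{t-\vartheta\cdot x}|\chi_\vartheta'|^2$, and use \eqref{eq:N}. Integrating in $\vartheta$ gives
\begin{equation}\label{eq:bilinear}
\|N_\phi(d\chi)\|_{L^2(\cD_T)}\lesssim(\la^{1/2}+\la)\,\ep .
\end{equation}

\emph{Step 2: the source.} We have $\Box w=\p_\mu V^\mu+F$ with $V=\p^\alpha G$ and $F=\p^\alpha H$. Put $R=\cN+\beta^{2/3}\fe_v$. Then $\|R\|_{L^2(\cD_T)}\leq C_B\ep$, and $|\fq|\lesssim R$ by \eqref{eq:qbound}. We claim that $V=V'+V''+V'''$, where for all covectors $\xi$
\[
|\xi(V')|\lesssim R\,N_\phi(\xi),\qquad
|\xi(V'')|\lesssim fR\,\beta^{1/3}|\xi(\p_v)|,\qquad
|V'''|+|F|\lesssim R\,\beta^{1/3}\fe_v .
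\]
Indeed, in \eqref{eq:types} the terms (a) go into $V'$. The terms (c), and the terms (b) with $\phi_0$ low, go into $V''$. If $\phi_0$ is high in (b), write $\phi_0=\p_\mu\psi$ and
\[
\phi_0\,\p_v=(\p_\mu\psi\,\p_v-\p_v\psi\,\p_\mu)+\p_v\psi\,\p_\mu .
\]
The first part goes into $V'$ and the second into $V'''$. The bound on $F$ follows from the form of its terms.

These bounds show that $V$ has size $C_B\ep\delta$ in $L^2L^1+L^2L^2$. So $\|P_\la V^0\|_{L^2L^\infty}\leq C_B(\la+\la^2)\ep\delta$, and we may use formal derivatives. At $t=0$, each of $\nabla w$ and $w_t+V^0$ is a sum of spatial derivatives of $\p\phi(0)$ and of nonlinear terms. The latter are $O(\ep^2)$ in $L^{4/3}\subset\dot H^{-1/2}$. By \eqref{eq:freeY}, the free part of \eqref{eq:Duh} obeys \eqref{eq:claim}.

\emph{Step 3: duality.} Let $\chi$ be as in Step 1. By \eqref{eq:bilinear}, \eqref{eq:flux} and \eqref{eq:Str},
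\begin{align*}
\|V'\chi\|_{L^1(I\times\R^2)}&\lesssim(\la^{1/2}+\la)\,\ep\,\|R\|_{L^2(I;L^2)},\\
\|V''\chi\|_{L^1(I\times\R^2)}&\leq C_B\|fR\|_{L^{4/3}(I;L^2)},\\
\||V'''\chi|+|F\chi|\|_{L^1(I\times\R^2)}&\lesssim(\la^{-1/4}+\la^{3/4})\|R\,\beta^{1/3}\fe_v\|_{L^{4/3}(I;L^1)} .
\end{align*}
By \eqref{eq:BA} and \eqref{eq:flux} with $r=4$, the last two norms on the right are at most $C_B\ep\delta$. Now \eqref{eq:dual}, \eqref{eq:freeY} and Lemma \ref{lem:CK} bound the contributions of $V''$, $V'''$ and $F$. With $\tilde r=4$ they also bound the contribution of $V'$ to the $L^4L^\infty$ and $L^\infty$ norms.

\emph{Step 4: the contribution of $V'$ along a curve.} Let $E_\la$ be the kernel of $P_\la|D|^{-1}\sin(t|D|)$, and put $D(z)=t-|x|$. For $t>0$,
\[
\p_\mu\p_\nu E_\la=\p_\mu D\,\p_\nu D\;\p_t^2E_\la+O(\la^3\jb{\la t}^{-3/2}),\qquad|\p_t^2E_\la|\lesssim\la^3\jb{\la D}^{-2}.
\]
For $\la=1$ this follows from stationary phase in the angular variable, because the symbol of the difference vanishes in the stationary direction. The general case follows by scaling.

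The formal gradient to be estimated is $-\int_{t'<t}\p\p_\mu E_\la(z-z')V'^\mu(z')\,dz'$. The remainder in the kernel contributes $O(\la^2\|V'\|_{L^2L^1})$ in $L^2L^\infty$, which is acceptable. Let $z=(t,\gamma(t))$, $\xi=(dD)(z-z')$ and $\Pi=\la\jb{\la D(z-z')}^{-2}$. By Cauchy--Schwarz, the square of the seminorm $|\cdot|_{\dot\gamma}$ of the main term is at most a constant times
\[
\la^4\int_{\cD_T}\Pi\,N_\phi(\xi)^2\,dz'\ \int_{\cD_T}\Pi\,|\xi|_{\dot\gamma}^2\,R^2\,dz' .
\]
The first integral is $O((1+\la)\ep^2)$. To see this, use \eqref{eq:N} and Proposition \ref{prop:energy}, with $W_0(z')$ proportional to $\frac\pi2-\arctan(\la D(z-z'))$. In the second integral, $|\xi|^2_{\dot\gamma}=\frac d{dt}D(z-z')$. So its integral over $t$ is at most $\pi\|R\|_{L^2}^2$. The main term therefore contributes $C_B(\la^2+\la^{5/2})\ep^2$, and \eqref{eq:claim} follows.
\end{proof}

\section{Closing the bootstrap}\label{s:close}

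\begin{proof}[Proof of Theorem \ref{thm:main}]
For $C_0$ large, the local theory gives \eqref{eq:BA} with $T=1$. Suppose \eqref{eq:BA} holds for some $T$, and let $\ep$ be so small that $\delta B\leq1$. Proposition \ref{prop:energy} gives $\|\fe(t)\|_{L^2}\lesssim\ep$, which improves the second assumption.

For $d\geq3$ it also gives $\sum_QR_Q^2\leq C_B\ep^2$. By Proposition \ref{prop:high}, Lemma \ref{lem:free}, \eqref{eq:lo} and H\"older's inequality,
\[
\|\phi-\lo\|_Z+\|\phi-\lo\|_S\lesssim\ep+C_B\,\ep\,(\ep+\|\phi-\lo\|_S).
\]
The $S$ norm is finite, so the left side is at most $C\ep$, with $C$ independent of $C_0$. For $d=2$, Proposition \ref{prop:two} gives the same bound for the $Z$ norm. Taking $C_0\geq2C$ improves the first assumption. The quantities in \eqref{eq:BA} are continuous in $T$. So the solution is global, and all our bounds hold with $T=\infty$.

General data are limits of $C_0^\infty$ data. By the uniform bounds, a subsequence of the corresponding solutions converges in $C^2_{\mathrm{loc}}$. The limit is a solution, and it obeys the same bounds by lower semicontinuity.

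The energy bound makes $\p^\alpha\phi$ bounded and uniformly continuous for $|\alpha|<s-d/2$. Moreover $\|\phi(t)\|_{L^\infty}\to0$, by the $S$ bound and \eqref{eq:lo} if $d\geq3$, and by the $L^4L^\infty$ bound if $d=2$. Hence all these derivatives tend to zero uniformly.

Finally let $\mathbf w=(\phi,\phi_t+V^0)$, with $V$ as in Section \ref{s:inhom} (and $\alpha=0$ if $d=2$). The estimates over intervals proved there show that $P_\la U(-t)\mathbf w(t)$ converges for every $\la$. They also show that $P_\la(\mathbf w(t)-\lin[t])$ is $O(\la^{1/2})$ in $\dot H^1\times L^2$ for $\la\leq1$. The energy bound controls the high frequencies, and $V^0(t)\to0$ in $L^2$. So $\phi$ scatters in the energy norm, and by interpolation in the stated norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:gauge}, $\Phi-\Upsilon$ and $\phi$ are the same function on the membrane. The two coordinate systems differ only in the exchange of $v$ and $\bar v$, and
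\[
\frac{\p\bar v}{\p v}=1+a\phi_v=\big(1-a\,\p_{\bar v}(\Phi-\Upsilon)\big)^{-1}.
\]
The functions $a,\dots,a^{(s+1)}$ are bounded. So for a small perturbation the change of coordinates is a bi-Lipschitz diffeomorphism. By the chain rule and the Sobolev product rule, it preserves up to constants the sum of the $L^2$ norms of the derivatives of orders $1,\dots,s$ on a level set of $t$ or of $X^0$.

We have $g^{-1}(dt,dt)=-1+O(\ep)$ and $g^{-1}(dX^0,dX^0)=-1-a^2/2+O(\ep)$. So both foliations are uniformly space-like. Since $a\in L^2$, the difference $X^0-t$ is bounded. The local theory and the standard energy inequality, in a slab of fixed width about $\{X^0=0\}$, therefore give data of size $O(\ep)$ on $\{t=0\}$. Apply case (II) of Theorem \ref{thm:main}. The same energy inequality, in slabs of fixed width, carries the bound back to each level set of $X^0$. The convergence in $C^3$ follows from the chain rule, as $s-d/2>3$.
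\end{proof}

\section{Unstable waves}\label{s:inst}

In this section $b$ and all its derivatives are bounded. There are two mechanisms of instability. The first applies when the slope $a$ has large increments, and the second when $b$ oscillates.

\subsection{Collision with a weak plane wave}

\begin{prop}\label{prop:collide}
Let $d\geq2$. If $(1+L)^{-(d-1)/4}\big|\int_{u_0}^{u_0+L}b\big|$ is unbounded over $u_0\in\R$ and $L>0$, then the wave is not stable in $\cH^s$.
\end{prop}

\begin{proof}
After a translation $u_0=0$. Since only $b$ enters \eqref{eq:main}, we may take $a(0)=0$. Put $A=a(L)$. Decreasing $L$, we may assume $|a|\leq|A|$ on $[0,L]$. The numbers $|A|$, $L$ and $|A|L^{-(d-1)/4}$ can be taken as large as we like.

Fix a smooth $\zeta_*$ that vanishes for $\tau\leq-1$, with $0\leq\zeta_*'\leq1$ and $\zeta_*'(0)=1$. Put $\zeta=2\zeta_*/A$. We use the classical solution for two colliding waves \cite{BC}:
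\[
u=\sigma+\frac12\int_{-1}^\tau\zeta'^2,\qquad\bar v=\tau+\frac12\int_0^\sigma a^2,\qquad\Phi=\Upsilon(\sigma)+\zeta(\tau).
\]
The induced metric is $-2\Gamma^2d\sigma\,d\tau+d\hat x^2$, where $\Gamma=1-\frac12a(\sigma)\zeta'(\tau)$. The ambient coordinates are harmonic for it, so this is a membrane wherever $\Gamma\neq0$.

Let $\sigma_1\in(0,L)$ be the first point with $a(\sigma_1)/A=1-2/|A|$. On the region $-2\leq\sigma\leq\sigma_1$, $\tau\leq0$ we have $2/|A|\leq\Gamma\leq2$. Define $\phi$ and $v$ there by \eqref{eq:gauge}. Then $u-\sigma=O(A^{-2})$ and $\phi=O(|A|^{-1})$, and $\phi=0$ for $\tau\leq-1$. In the coordinates $(u,\tau)$,
\[
\p_\tau\phi=\Gamma\zeta',\qquad
\p_\tau v=\Gamma\big(\Gamma+(a(\sigma)-a(u))\zeta'\big),\qquad
\p_uv=\tfrac12(a(\sigma)-a(u))^2-b\phi .
\]
Thus $\p_\tau v=\Gamma(\Gamma+O(|A|^{-3}))>0$ and $\p_uv=O(|A|^{-1})$. So $\phi$ is a smooth solution of \eqref{eq:main}, and $t$ has positive derivatives along both null directions $\p_\sigma$ and $\p_\tau$. At the point $P$ with $(\sigma,\tau,\hat x)=(\sigma_1,0,0)$ we have $\Gamma=|\zeta'|$, and hence $|\phi_v(P)|\geq\frac12$.

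Since $\Gamma\leq2$, the causal past of $P$ in $\{t\geq0\}$ meets $\{\tau\geq-1\}$ only where $|\hat x|\leq4\sqrt L$. On $\{t=0,\ \tau\leq0\}$ the data depend only on $x^1$, and they are $O(|A|^{-1})$ in every $C^j$. Extend them, with the same bounds, to functions in $C_0^\infty(-2,2)$ of mean zero. Multiply by a cutoff in $\hat x$ at scale $\sqrt L$ that equals $1$ for $|\hat x|\leq4\sqrt L$. The new data have $\cH^s$ norm $O(L^{(d-1)/4}/|A|)$; the vanishing mean controls the low frequencies. Any global smooth solution with these data agrees with $\phi$ in the past of $P$. This contradicts stability.
\end{proof}

\subsection{Stability bounds the blueshift}
From now on $d\geq3$.

\begin{lem}\label{lem:beam}
Suppose the wave is stable in $\cH^s$. Then there are $\ep_1,A>0$ with the following property. For $C_0^\infty$ data of norm at most $\ep_1$, every null bicharacteristic $(z(t),\xi(t))$ of $g$ satisfies $|\xi(T)|\leq A|\xi(0)|$ for all $T>0$.
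\end{lem}

\begin{proof}
Fix a small $\eta$, and let $2\ep_1$ be the corresponding size of the data. Normalize $|\xi(0)|=1$. Since \eqref{eq:main} is variational, its linearization at $\phi$ has the form $\mathcal Pw=\p_\mu((m-h)^{\mu\nu}\p_\nu w)+cw$, with $c$ smooth and real.

We use Gaussian beams \cite{Ra}; for their use in detecting blueshift see \cite{Sb}. The construction gives smooth functions $w_\la=\la^{d/4}\mathsf A\,e^{i\la\Theta}$ on $\cD_T$, supported near the curve $z(t)$, with the following properties. Along the curve $d\Theta=\xi(t)$, and $\operatorname{Im}\Theta$ is comparable to the squared distance from it. As $\la\to\infty$, we have $\|w_\la(0)\|_{L^2}\to1$ and $\|\mathcal Pw_\la(t)\|_{L^2}=O(\la^{1/2})$. In particular the spatial spectrum of $w_\la(t)$ concentrates at $\la\vec\xi(t)$. The current $\operatorname{Im}(\bar w_\la(m-h)^{\mu\nu}\p_\nu w_\la)$ has divergence $O(\la^{1/2})$ in $L^1$. So for large $\la$, the product $|\xi(T)|\,\|w_\la(T)\|_{L^2}^2$ is bounded below by an absolute constant.

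Put $\phi^{\mathrm{app}}=\phi+\theta\la^{-s}\operatorname{Re}w_\la$, where $\theta$ is a small fixed multiple of $\ep_1$. For large $\la$ its data have norm at most $2\ep_1$. Let $\phi_\la$ be the solution with these data. Both $\phi_\la$ and $\phi^{\mathrm{app}}$ are bounded in $C^2(\cD_T)$. Moreover $\phi^{\mathrm{app}}$ solves \eqref{eq:main} up to an error of size $O(\la^{1/2-s}+\la^{3+d/4-2s})=o(\la^{1-s})$ in $L^2$. The energy estimate for the difference gives $\|\p(\phi_\la-\phi^{\mathrm{app}})(T)\|_{L^2}=o(\la^{1-s})$. Restricting to frequencies above $\la|\vec\xi(T)|/2$, we conclude that
\[
\eta\geq\limsup_{\la\to\infty}\|\p\phi_\la(T)\|_{H^{s-1}}\gtrsim\theta\,|\xi(T)|^{s-1/2}. \qedhere
\]
\end{proof}

\subsection{Solutions with large blueshift}
A large blueshift requires $\ep B$ to be large, which is outside the range of Theorem \ref{thm:main}. The next lemma covers this regime for waves that are well spread out.

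\begin{lem}\label{lem:largeK}
Let $b\in H^{s+1}$, $p=2$ and $K\geq1$. There is a constant $C_K$, independent of $B$, with the following property. Suppose $C_0^\infty$ data satisfy
\[
\|\phi[0]\|_{\cH^s}\leq\ep\leq C_K^{-1},\qquad\ep B\leq K,\qquad\|\lin\|_S\leq C_K^{-1}\ep .
\]
Then $\phi$ exists for all $t\geq0$, with $\|\phi\|_Z\lesssim\ep$ and $\|\phi-\lin\|_Z\leq C_K\|\lin\|_S$.
\end{lem}

\begin{proof}
Assume \eqref{eq:BA}. Proposition \ref{prop:energy} gives $\|\fe(t)\|_{L^2}\lesssim_K\ep$ and $\sum_QR_Q^2\lesssim_K1$. The boxes in a single time layer contribute $O(\delta)$ to this sum. So we can group the layers into $O_K(1)$ consecutive slabs, on each of which $\sum R_Q^2$ is below a small fixed constant.

Let $S_j$ be the $S$ norm of $\phi$ on the first $j$ slabs. Applying \eqref{eq:high} on their union gives
\[
S_j\leq\|\lin\|_S+O_K(S_{j-1})+\tfrac12S_j .
\]
By induction $\|\phi\|_S\lesssim_K\|\lin\|_S$. Then \eqref{eq:high} gives $\|\phi-\lin\|_Z\lesssim_K\|\lin\|_S$. For $C_K$ large this improves \eqref{eq:BA}.
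\end{proof}

Next we prescribe the trace of a free wave on the null line $\mathcal L=\{v=0,\ \hat x=0\}$.

\begin{lem}\label{lem:trace}
Fix $k_0\geq1$. Let $c\in L^2(\R)$ be real, with $\|P_kc\|_{L^\infty}\leq k_0k^{1/2}$ for all dyadic $k$. Suppose its spectrum lies in $\{|k|\leq k_0\}$, and also in $\{|k|\geq k_0^{-1}\}$ if $d\geq4$. Then there is a real free wave $\chi$, even in $\hat x$, with $\chi=0$ and $\chi_v=c(u)$ on $\mathcal L$, such that
\[
\|\chi[0]\|_{\cH^s}\lesssim_{k_0}\|c\|_{L^2},\qquad\|\chi\|_S\lesssim_{k_0}1+\|c\|_{L^2}^{15/16}.
\]
\end{lem}

\begin{proof}
Let $d\vartheta$ be the normalized measure on $\mathbb S^{d-2}$, and put
\[
\cU(u,y)=\frac1\pi\int_0^\infty\!\!\int_{\mathbb S^{d-2}}e^{i(ku+\sqrt{2k}\,\vartheta\cdot y)}\,\hat c(k)\,d\vartheta\,dk .
\]
This is a radial solution of $2i\p_u\cU=\Delta_y\cU$, and $\operatorname{Re}\cU(u,0)=c(u)$. Its mass is a constant times $\int_0^\infty k^{(3-d)/2}|\hat c|^2\,dk\lesssim\|c\|_{L^2}^2$. Choose $\varpi\in C_0^\infty(1,2)$ with $\int\varpi=0$ and $i\int\mu\varpi(\mu)\,d\mu=1$. Set
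\[
\chi=\operatorname{Re}\int_1^2e^{i\mu v}\,\cU(u,\sqrt\mu\,\hat x)\,\varpi(\mu)\,d\mu .
\]
This is a free wave with the stated traces. Its spatial frequencies $(\xi_1,\hat\xi)$ satisfy $\xi_1=(k-\mu)/\sqrt2$ and $|\hat\xi|^2=2k\mu$, so they have length $(k+\mu)/\sqrt2\approx1$. The Jacobian of $(\mu,\hat\xi)\mapsto(\xi_1,\hat\xi)$ is also of size $1$. Plancherel's theorem now gives the first estimate. By Bernstein's inequality and the Hausdorff--Young inequality in $v$, we have $\|\chi\|_S\lesssim\|\chi\|_{L^4}\lesssim\|\cU\|_{L^4}$.

Let $\cU_k$ be the part of $\cU$ coming from $P_kc$. For each $y$, the function $\cU_1(\cdot,y)$ is the convolution in $u$ of $P_1c$ with a Schr\"odinger kernel localized to an annulus. That kernel is $O(\jb u^{-1})$, and it is $O(\jb u^{-2})$ unless $|u|\approx|y|$. So it is bounded in $L^1_u$, uniformly in $y$. By scaling, $\|\cU_k\|_{L^\infty}\lesssim\|P_kc\|_{L^\infty}\lesssim k^{1/2}$.

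Let $d=3$. Shao's theorem \cite{Sh} (see also \cite{GW}) states that $\|e^{iu\Delta}P_1f\|_{L^r(\R^{1+2})}\lesssim\|f\|_{L^2}$ for radial $f$ and $r>10/3$. By scaling, $\|\cU_k\|_{L^r}\lesssim k^{1/2-2/r}\|P_kc\|_{L^2}$. Hence
\[
\|\cU_k\|_{L^4}^4\leq\|\cU_k\|_{L^{7/2}}^{7/2}\|\cU_k\|_{L^\infty}^{1/2}\lesssim\|c\|_{L^2}^{7/2}.
\]
Expanding the fourth power, we obtain
\begin{align*}
\|\cU\|_{L^4}^4&\lesssim\sum_{k_1\leq\dots\leq k_4}\|\cU_{k_1}\|_{L^{14/3}}\|\cU_{k_2}\|_{L^4}\|\cU_{k_3}\|_{L^4}\|\cU_{k_4}\|_{L^{7/2}}\\
&\lesssim\|c\|_{L^2}^{7/4}\sum_{k_1\leq k_4}\Big(\frac{k_1}{k_4}\Big)^{1/14}\log^2\Big(\frac{2k_4}{k_1}\Big)\|P_{k_1}c\|_{L^2}\|P_{k_4}c\|_{L^2}\lesssim\|c\|_{L^2}^{15/4}.
\end{align*}
For $d\geq4$ only boundedly many $k$ occur, and the $L^{7/2}$ bound follows from the usual Strichartz estimate for the Schr\"odinger equation. So $\|\cU\|_{L^4}\lesssim\|c\|_{L^2}^{7/8}$.
\end{proof}

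\begin{prop}\label{prop:blue}
Let $d\geq3$ and $n_L=\|b\|_{L^2(0,L)}$. Suppose that along a sequence $L\to\infty$ we have $n_L\to\infty$ and $\|b\|_{H^{s+1}(-4L,4L)}\lesssim n_L$. Suppose also that there are functions $c_L$ as in Lemma \ref{lem:trace}, with $k_0$ fixed, such that $\|c_L-\mathbf 1_{[0,L]}b\|_{L^2}\leq n_L/2$. Then the wave is not stable in $\cH^s$.
\end{prop}

\begin{proof}
Fix a large $K$; all limits are taken as $L\to\infty$. Cut $b$ off at unit scale to a function $b_L$ that equals $b$ on $[-3L,3L]$. For $b_L$ we have $M\lesssim1$ and $B\lesssim n_L$.

Let $\chi_L$ be the free wave associated with $c_L$. Choose $C_0^\infty$ data, even in $\hat x$, within $o(1/n_L)$ of $Kn_L^{-2}\chi_L[0]$ in $\cH^s$. These data have size $O(K/n_L)$, and $\|\lin\|_S=o(1/n_L)$. By Lemma \ref{lem:largeK}, the solution of \eqref{eq:main} with $b_L$ in place of $b$ satisfies
\[
\|\phi\|_Z\lesssim K/n_L,\qquad\|\phi-Kn_L^{-2}\chi_L\|_Z=o(1/n_L).
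\]
The line $\mathcal L$ is a causal curve. So there are functions $F_1(u)$ and $F_2(u)$, with $L^2$ norms $O(K/n_L)$ and $o(1/n_L)$ respectively, such that for $\hat x=0$, $|v|\leq1$ and $u,t\geq0$,
\begin{equation}\label{eq:axis}
|\phi|+|\p\phi|+|\p^2\phi|\leq F_1,\qquad|\phi|+|\phi_v-Kn_L^{-2}c_L|\leq F_1|v|+F_2 .
\end{equation}

Since $\phi$ is even in $\hat x$, the set $\{\hat x=0,\ \hat\xi=0\}$ is invariant under the bicharacteristic flow. By \eqref{eq:g}, one family of null curves in this plane has slope $dv/du=\nu$, where $\nu$ is the small root of
\[
\nu=-b\phi+\tfrac12(\phi_u+\nu\phi_v)^2 .
\]
The corresponding factor of the symbol is $\xi_u+\nu\xi_v$. So its bicharacteristics satisfy
\[
\frac{dv}{du}=-b\phi+O(F_1^2),\qquad\frac d{du}\log|\xi_v|=-\p_v\nu=b\phi_v+O(F_1^2).
\]
Start one at the origin. We have $\int_0^L|b|F_1=O(K)$ and $\int_0^L(|b|F_2+F_1^2)=o(1)$. By \eqref{eq:axis} and Gronwall's inequality, $v=o(1)$ uniformly for $0\leq u\leq L$. Using \eqref{eq:axis} again,
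\[
\log|\xi_v|\,\Big|_{u=0}^{u=L}=Kn_L^{-2}\int_0^Lb\,c_L\,du+o(1)\geq K/2+o(1).
\]

Suppose the wave were stable. The solution of the uncut equation with the same data would be global and small. It would agree with $\phi$ in $\{0\leq t\leq L,\ |x|\leq3L-2t\}$, where $b=b_L$, and this set contains our curve. Since $|\xi|\approx|\xi_v|$ and $K$ is arbitrary, this contradicts Lemma \ref{lem:beam}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Part (1) is case (I) of Theorem \ref{thm:main}.

\emph{Part (3).} If $\Upsilon$ is tame and $b\in L^2$, then $b\in H^{s+1}$ and part (1) applies. Suppose $b\notin L^2$. By Proposition \ref{prop:collide} we may assume that
\begin{equation}\label{eq:holder}
\Big|\int_{u_0}^{u_1}b\Big|\lesssim|u_1-u_0|^{1/2}\qquad\text{for all }u_0,u_1 .
\end{equation}
The norm $\|b\|_{L^2(-L,L)}$ tends to infinity and is $O(\sqrt L)$. So there are arbitrarily large $L$ with $\|b\|_{L^2(-4L,4L)}\leq3\|b\|_{L^2(-L,L)}$. After passing to a subsequence and possibly reflecting, $\|b\|_{L^2(-L,L)}\leq\sqrt2\,n_L$. Tameness then gives $\|b\|_{H^{s+1}(-4L,4L)}\lesssim n_L$.

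Let $\tilde b$ be $b$ times a unit-scale cutoff that is supported in $[0,L]$ and equals $1$ on $[1,L-1]$. Let $c_L$ be a smooth projection of $\tilde b$ to frequencies at most $k_0$. Then $\|c_L-\mathbf 1_{[0,L]}b\|_{L^2}\lesssim1+n_L/k_0$, which is below $n_L/2$ for $k_0$ fixed and large, and $L$ large. The function $\tilde b$ also satisfies \eqref{eq:holder}, so an integration by parts gives $\|P_kc_L\|_{L^\infty}\lesssim k^{1/2}$. Proposition \ref{prop:blue} shows that the wave is not stable.

\emph{Part (2).} For $d=2$, apply Proposition \ref{prop:collide} to $b=\jb u^{-3/4}\log(2+u^2)$.

For $d\geq3$ take $b=\jb u^{-1/2}\cos u$. Both $n_L$ and $\|b\|_{H^{s+1}(-4L,4L)}$ are comparable to $\sqrt{\log L}$. The function $\mathbf 1_{[0,L]}\jb u^{-1/2}$ has total variation at most $2$. So the Fourier transform of $\mathbf 1_{[0,L]}b$ is $O(||k|-1|^{-1})$, uniformly in $L$. Let $c_L$ be a smooth projection of $\mathbf 1_{[0,L]}b$ to a fixed small neighbourhood of $k=\pm1$. Then $\|c_L\|_{L^\infty}\lesssim1$ and $\|c_L-\mathbf 1_{[0,L]}b\|_{L^2}\lesssim1$. Proposition \ref{prop:blue} applies. \qed

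\end{document}
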